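\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
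\newcommand{\up}{{\textstyle\prod_{\alpha}}\,}
\newcommand{\hl}{\mathrm{h}}
\newcommand{\step}[2]{\begin{center}\textbf{Step #1:} #2\end{center}}

\begin{document}

\begin{center}
{\large Limits of almost homogeneous spaces without nilprogressions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zamora proved that a pointed Gromov--Hausdorff limit $X$ of almost homogeneous spaces $X_n$ is a nilpotent group with an invariant metric. He also proved that when $X$ is semi-locally-simply-connected, it is a sub-Finsler Lie group and $\pi_1(X)$ embeds in a quotient of $\pi_1(X_n)$ for all large $n$.

We give a short proof of this theorem that uses neither the structure theory of approximate groups nor Malcev's embedding theorem. An averaging argument makes an approximate logarithm nearly additive at every scale. Nilpotency then follows from a short basis, and the statement on fundamental groups from a comparison of two Hirsch lengths.
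\end{abstract}

\section{Introduction}

Following \cite{Zam}, proper geodesic spaces $X_n$ are called \textit{almost homogeneous} when each carries a discrete group $G_n\leq\iso(X_n)$ and the diameters of the quotients $X_n/G_n$ tend to zero.

Two kinds of limits of such spaces were understood first. Gromov and Pansu showed that a proper blow-down limit of one space with a discrete cocompact group of isometries is a simply connected nilpotent Lie group \cite{GrPG,Pansu}. Turing and Gelander showed that a compact limit is a torus, possibly of infinite dimension \cite{Tur,Gel}. The general case is the main theorem of \cite{Zam}, and our purpose is to give it a simpler proof.

\begin{theorem}\label{thm:main}
(Zamora) Suppose that pointed almost homogeneous spaces $(X_n,p_n)$ converge to $(X,p)$ in the pointed Gromov--Hausdorff sense. Then $X$ is a nilpotent locally compact group with a left invariant metric. If $X$ is semi-locally-simply-connected, then it is a Lie group, its metric is sub-Finsler, and for all large $n$ some quotient of $\pi_1(X_n)$ has a subgroup isomorphic to $\pi_1(X)$.
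\end{theorem}

\subsection{Earlier proofs}

In \cite{Zam}, nilpotency is deduced from the Margulis lemma of Breuillard, Green, and Tao \cite{BGT}, a consequence of their classification of approximate groups. For the statement on fundamental groups one has to enter the proof of that classification. One divides out small subgroups, builds nilprogressions by induction through quotients of local groups, embeds them in nilpotent Lie groups by Malcev's theorem, and shows that the resulting polynomial group laws converge.

Later work has extended the theorem in several directions. Wang treats quotients of bounded diameter \cite{Wang23}. Zamora treats non-discrete groups, taking the discrete case from \cite{BGT} as an input \cite{Zam26}. Wang constructs nilpotent collapsing structures, again with nilprogressions and Malcev completions \cite{Wang26}. We know of no earlier proof of Theorem \ref{thm:main} that avoids these tools.

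The proof below uses none of them, and quotes no result from \cite{BGT} or \cite{Zam}. Apart from textbook facts it relies on three theorems, all of which the original proof also needs: the Gleason--Yamabe theorem, the compactness theorem for equivariant convergence, and Berestovskii's theorem identifying the metric as sub-Finsler.

\subsection{Summary}

Section \ref{sec:prelim} collects background. In Section \ref{sec:charts} we study \textit{charts}, which are almost additive maps from a finite subset of a group to $\R^r$. The one estimate of the paper, Lemma \ref{lem:linear}, replaces a chart by an average whose error is small \textit{relative} to the size of the element. It follows quickly that the unit ball of a chart generates a finite-by-nilpotent group. From this we deduce that $X$ is a nilpotent group (Theorem \ref{thm:i}). A lifting argument shows that it is a Lie group if it is semi-locally-simply-connected (Theorem \ref{thm:ii}).

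Sections \ref{sec:hirsch} and \ref{sec:pi1} deal with fundamental groups (Theorem \ref{thm:iii}). For a subset $A$ of a group, let $\Gamma(A)$ be the group presented by the multiplication table of $A$. We show that if $A$ is the unit ball of an $r$-dimensional chart, then $\Gamma(A)$ has Hirsch length $r$. We apply this twice: to a chart $A_n\subset G_n$ coming from $X$, and to one coming from $X/T$, where $T$ is the maximal torus of $X$. Let $\ell=\dim T$, so that $\pi_1(X)\cong\Z^\ell$. The generators of $\pi_1(X)$ give $\ell$ commuting elements in the kernel of $\Gamma(A_n)\to G_n$, and this kernel is a quotient of $\pi_1(X_n)$. Killing these elements lowers the Hirsch length from $\dim X$ to at most $\dim X-\ell$. So they generate a copy of $\Z^\ell$.

\subsection{Credits}

Lemma \ref{lem:linear} is a version of the Gleason lemmas. Its bump function and its bootstrap are adapted from \cite[Section 8]{BGT}, which builds on \cite{Gleason}. We combine them with the averaging used to correct approximate homomorphisms, as in \cite{Kaz}. The short basis is Gromov's \cite{GrAF,BK}, and Lie models are Hrushovski's \cite{Hr}. Induction on dimension by rescaling is familiar from \cite{FY,KW}, and groups of infinitesimals of a given order appear in \cite{Hir}. Lemma \ref{lem:macbeath} is essentially Macbeath's \cite{Mac}.

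From \cite{Zam} we keep the passage from Lie quotients to $X$ in Section \ref{sec:i}, and the idea of looking for $\pi_1(X)$ in the kernel of a local presentation. Statements close to Theorem \ref{thm:hirsch} have been obtained from nilprogressions \cite{Zam,Wang26}. Our contribution is the direct treatment of charts, and the count of Hirsch lengths that replaces the convergence of group laws.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[a,b]=aba^{-1}b^{-1}$, and $H^{(0)}=H$, $H^{(j+1)}=[H,H^{(j)}]$ for the lower central series. A subset of a group is \textit{symmetric} if it contains $e$ and is closed under inversion. Open metric balls are denoted by $B(x,t)$. In a Euclidean space, $B_t$ and $\overline B_t$ are the open and closed balls of radius $t$ about $0$. A subset of a metric space is \textit{$\rho$-dense} if every point is at distance at most $\rho$ from it.

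A group $H$ has \textit{Hirsch length} $\hl(H)=r$ if it has a finite subnormal series whose factors are finite or infinite cyclic, exactly $r$ of them being infinite. The number $r$ does not depend on the series. Subgroups and quotients of such a group have such series too, and $\hl(H)=\hl(\Lambda)+\hl(H/\Lambda)$ for $\Lambda\triangleleft H$ \cite[Chapter 1]{Segal}.

\subsection{Groups of isometries}

If $Y$ is a proper metric space, then $\iso(Y)$ is locally compact in the compact-open topology, and the sets $\{g: d(gy,y)\leq R\}$ are compact. A discrete subgroup therefore meets each of them in a finite set.

\begin{lemma}\label{lem:dense}
Let a group $H$ act by isometries on a connected metric space $Y$, let $y\in Y$, and let $0\leq\rho<R$. If $d(x,Hy)\leq\rho$ for all $x\in B(y,R)$, then $Hy$ is $\rho$-dense in $Y$.
\end{lemma}

\begin{proof}
The function $d(\cdot,Hy)$ is continuous, and by $H$-invariance it takes no value in $(\rho,R)$.
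\end{proof}

For pointed spaces $(X_n,p_n)$, call sequences $x_n\in X_n$ and $g_n\in\iso(X_n)$ \textit{bounded} if $d(x_n,p_n)$ and $d(g_np_n,p_n)$, respectively, are bounded. The next two results are \cite[Proposition 3.6]{FY} and \cite[Theorem 3]{BerII}.

\begin{theorem}\label{thm:fy}
(Fukaya--Yamaguchi) Let proper geodesic spaces $(X_n,p_n)$ converge to $(X,p)$, and let $G_n\leq\iso(X_n)$ be closed. Along a subsequence, there are Gromov--Hausdorff approximations $f_n:X_n\to X$, a closed group $G\leq\iso(X)$, and maps $\varphi_n:G_n\to G$ such that:
\begin{enumerate}
\item $d(f_n(g_nx_n),\varphi_n(g_n)f_n(x_n))\to0$ for all bounded $g_n\in G_n$ and $x_n\in X_n$;
\item every element of $G$ is the limit of $\varphi_n(g_n)$ for some bounded $g_n\in G_n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ber}
(Berestovskii) A homogeneous proper geodesic space that is a topological manifold is sub-Finsler.
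\end{theorem}

\subsection{Locally compact groups and Lie groups}

By van Dantzig's theorem, the identity component $G^0$ of a locally compact group $G$ is the intersection of its open subgroups. We also need the following \cite{Gleason,Yamabe}.

\begin{theorem}\label{thm:gy}
(Gleason--Yamabe) For each identity neighborhood $U$ in a locally compact group $G$, there are an open subgroup $O\leq G$ and a compact normal subgroup $K\triangleleft O$ such that $K\subset U$ and $O/K$ is a connected Lie group.
\end{theorem}

\begin{lemma}\label{lem:lie}
Let $L$ be a nilpotent Lie group.
\begin{enumerate}
\item Every compact subgroup of $L$ commutes with $L^0$.
\item If $L$ is connected, its universal cover $\tilde L$ has no non-trivial compact subgroup. Moreover, $\pi_1(L)\cong\Z^\ell$ for some $\ell$, and $L$ contains a central $\ell$-dimensional torus $T$ with $L/T$ simply connected.
\end{enumerate}
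\end{lemma}

\begin{proof}
(i) Some iterate of $x\mapsto[h,x]$ is constant. Differentiating at $e$ shows that $\Ad_h$ is unipotent. If $h$ lies in a compact subgroup, the powers of $\Ad_h$ are bounded, so $\Ad_h$ is the identity.

(ii) The exponential map of $\tilde L$ is a diffeomorphism, and it identifies the center with a vector space \cite[Section 1.2]{CG}. The group $\pi_1(L)$ is a discrete subgroup of the center. Take $T$ to be the image in $L$ of its linear span.
\end{proof}

\subsection{Local presentations}

For a subset $A$ of a group $H$, let $\Gamma(A)$ be the group with generators $[a]$, $a\in A$, and relations $[a][b]=[ab]$ whenever $a,b,ab\in A$. We say that $A$ \textit{presents} $H$ if the natural morphism $\Gamma(A)\to H$ is an isomorphism.

\begin{lemma}\label{lem:macbeath}
Let $H$ act by homeomorphisms on a path connected space $Y$, and let $U\subset Y$ be open and path connected with $HU=Y$. Suppose that $A\subset H$ contains $S:=\{g\in H: gU\cap U\neq\emptyset\}$, and that the elements $[s]$, $s\in S$, generate $\Gamma(A)$. Then $\Gamma(A)\to H$ is onto, and its kernel is a quotient of $\pi_1(Y)$.
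\end{lemma}

\begin{proof}
The translates of $U$ by elements of $\langle S\rangle$ are disjoint from the remaining translates. As $Y$ is connected, $\langle S\rangle=H$.

Fix a base point in $U$. Cut a based loop $\gamma$ into consecutive arcs lying in translates $g_1U,\ldots,g_mU$, put $g_0=g_{m+1}=e$, and set
\[
\omega(\gamma):=[g_0^{-1}g_1][g_1^{-1}g_2]\cdots[g_m^{-1}g_{m+1}]\in\ker(\Gamma(A)\to H).
\]
Cutting an arc in two and repeating its $g_i$ does not change this product. Neither does replacing $g_i$ by another admissible $g_i'$, since $g_i^{-1}g_i'\in S$ and the relations of $\Gamma(A)$ apply. So $\omega(\gamma)$ depends only on $\gamma$. The same choices serve for all nearby loops, so $\omega$ is homotopy invariant and defines a morphism on $\pi_1(Y)$.

An element of the kernel has the form $[s_1]\cdots[s_m]$ with $s_i\in S$ and $s_1\cdots s_m=e$. It equals $\omega(\gamma)$ for a loop $\gamma$ that runs through $U,s_1U,s_1s_2U,\ldots,s_1\cdots s_mU$ in this order.
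\end{proof}

Lie algebras will carry a fixed Euclidean norm. Given a morphism $\pi:\cG\to L$ to a Lie group, we call $A\subset\cG$ a \textit{$\delta$-ball} if
\[
\pi^{-1}(\exp B_\delta)\subset A\subset\pi^{-1}(\exp\overline B_\delta).
\]

\begin{corollary}\label{cor:balls}
Let $A$ be a $\delta$-ball for $\pi:\cG\to L$.
\begin{enumerate}
\item Suppose that $L$ is connected and $\pi$ is onto. Then $\Gamma(A)$ is generated by $\pi^{-1}(\Omega)$ for every identity neighborhood $\Omega\subset\exp B_\delta$. The morphism $\Gamma(A)\to\cG$ is onto, and its kernel is a quotient of $\pi_1(L)$.
\item Suppose that $L=\R^r$ and $\pi(\cG)$ is $\rho$-dense with $\rho<\delta/2$. Then $A$ presents $\cG$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cG$ act on $L$ by left translations through $\pi$.

(i) Let $a\in A$, and write $\pi(a)=\exp x$ with $\|x\|\leq\delta$. Choose $k$ and $b$ with $\pi(b)=\exp(x/k)\in\Omega$. Then $b,\ldots,b^{k-1}\in A$, so $[a]=[b]^{k-1}[b^{1-k}a]$, and $\pi(b^{1-k}a)\in\Omega$. Now apply Lemma \ref{lem:macbeath} with a small connected open identity neighborhood $U$.

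(ii) Apply Lemma \ref{lem:macbeath} with $U=B_{\delta/2}$, for which $S=\pi^{-1}(B_\delta)$. For $a\in A$, choose $b$ with $\|\pi(b)-\pi(a)/2\|<\delta/2$. Then $b,b^{-1}a\in S$ and $[a]=[b][b^{-1}a]$.
\end{proof}

\subsection{Ultraproducts}

Fix a non-principal ultrafilter $\alpha$ on $\mathbb N$. A statement holds for \textit{most} $n$ if it holds on a set belonging to $\alpha$, and $\lim_\alpha$ is the limit along $\alpha$. The ultraproduct $\bA=\up A_n$ consists of the sequences $a=(a_n)$ with $a_n\in A_n$, two of them being identified if they agree for most $n$. Ultraproducts of sets, groups, maps, and morphisms are called \textit{internal}. We use two standard principles.
\begin{itemize}
\item \textit{Transfer.} If for each $a\in\bA$ a statement about $a_n$ holds for most $n$, then for most $n$ it holds for all elements of $A_n$. (Choose a counterexample whenever there is one.)
\item \textit{Saturation.} An internal set contained in the union of an increasing sequence of internal sets is contained in one of them.
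\end{itemize}

The following notion is needed only in Sections \ref{sec:hirsch} and \ref{sec:pi1}. It lets us compare the groups $\Gamma(A_n)$ for different sets $A_n$.

\begin{definition}
Let $\cG$ be a subgroup of an internal group, and suppose that it is generated by an internal set. A morphism from $\cG$ to an internal group is \textit{tame} if its restriction to every internal subset of $\cG$ is internal. An \textit{envelope} of $\cG$ is a tame morphism $\iota:\cG\to\bH$ such that every tame morphism defined on $\cG$ equals $\theta\circ\iota$ for a unique internal morphism $\theta$.
\end{definition}

By saturation, an internal subset of $\cG$ consists of words of bounded length in any given internal generating set. Hence a morphism is tame as soon as it is internal on one such set. By the universal property, if $\up H_n$ and $\up H_n'$ are envelopes of the same group, then $H_n\cong H_n'$ for most $n$.

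\begin{lemma}\label{lem:env}
\begin{enumerate}
\item If $\bA$ presents $\cG$, then $\up\Gamma(A_n)$ is an envelope of $\cG$.
\item If $\cG=\cG'\rtimes\langle u\rangle$ with $u$ of infinite order, and $\up H_n$ is an envelope of $\cG'$, then $\cG$ has an envelope of the form $\up(H_n\rtimes\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rule $a\mapsto([a_n])$ defines a tame morphism on $\cG=\Gamma(\bA)$. Any tame morphism is given on $\bA$ by maps defined on the sets $A_n$. By transfer, these maps respect the relations of $\Gamma(A_n)$ for most $n$, so they extend uniquely to $\Gamma(A_n)$.

(ii) Conjugation by $u^{\pm1}$ takes internal subsets of $\cG'$ to internal subsets. By the universal property, conjugation by $u$ induces an internal automorphism $\sigma=(\sigma_n)$ of $\up H_n$. We get a tame morphism $\cG\to\up(H_n\rtimes_{\sigma_n}\Z)$ sending $u$ to the generator of $\Z$. Let $\psi$ be a tame morphism on $\cG$, and let $\theta$ be the internal morphism on $\up H_n$ induced by $\psi|_{\cG'}$. By uniqueness, $\theta\circ\sigma=\psi(u)\,\theta\,\psi(u)^{-1}$. So $\theta$ has a unique internal extension to the semidirect product that sends the generator of $\Z$ to $\psi(u)$.
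\end{proof}

\section{Charts}\label{sec:charts}

\begin{definition}
Let $D$ be a finite symmetric subset of a group $H$, and let $\phi:D\to\R^r$ satisfy $\phi(g^{-1})=-\phi(g)$. Write $D(t):=\{g\in D:\|\phi(g)\|\leq t\}$. For $0<\eta<1$, we call $\phi$ an \textit{$\eta$-chart of dimension $r$} if:
\begin{enumerate}[label=\textbf{C.\arabic*}]
\item for $g,h\in D(1/\eta)$, one has $gh\in D$ and $\|\phi(gh)-\phi(g)-\phi(h)\|\leq\eta$;\label{c1}
\item every point of $\overline B_{1/\eta}$ is within $\eta$ of $\phi(D)$.\label{c2}
\end{enumerate}
\end{definition}

Condition \ref{c1} says nothing about elements much smaller than $\eta$. Averaging repairs this.

\begin{lemma}\label{lem:linear}
Let $\phi$ be an $\eta$-chart of dimension $r$, and assume that $\kappa:=16\cdot13^r\eta\leq1/100$. Then there is a map $v:D(1/\eta)\to\R^r$ with $v(e)=0$ such that:
\begin{enumerate}
\item $\|v(g)-\phi(g)\|\leq\eta$ for $g\in D(1/\eta)$;
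\item $\|v(gh)-v(g)-v(h)\|\leq\kappa\|v(h)\|$ for $g,h\in D(1/(3\eta))$;
\item $\|v([a,h])\|\leq5\kappa\|v(h)\|$ for $a,h\in D(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Put $A:=D(1)$ and $K:=13^r$, so that $A^2\subset D(3)$. A maximal subset of $D(3)$ whose $\phi$-values are more than $1/2$ apart has at most $K$ elements, and the corresponding left translates of $A$ cover $D(3)$. Hence $|A^2|\leq K|A|$. For $h\in H$, let $N(h)\in\{1,2,\ldots,\infty\}$ be the least $k\geq1$ with $h^k\notin A$.

\step{1}{Averaging against a measure.}
Given a probability measure $\mu$ on $A^2$, define
\[
v(g):=\sum_x\mu(x)\bigl(\phi(gx)-\phi(x)\bigr).
\]
Then $v(e)=0$ and (i) holds. Let $h\mu$ be the left translate of $\mu$ by $h$. Since $h\mu-\mu$ has total mass zero, for $g,h\in D(1/(3\eta))$ we have
\[
v(gh)-v(g)-v(h)=\sum_y(h\mu-\mu)(y)\,\bigl(\phi(gy)-\phi(y)-\phi(g)\bigr).
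\]
Therefore
\begin{equation}\label{eq:defect}
\|v(gh)-v(g)-v(h)\|\leq\eta\,\|h\mu-\mu\|_1 .
\end{equation}
Summing over the powers of $h$ gives, for $h\in D(1/(3\eta))$ and integers $1\leq k\leq N(h)$,
\begin{equation}\label{eq:power}
\|v(h^k)-kv(h)\|\leq k\eta\,\|h\mu-\mu\|_1 .
\end{equation}

\step{2}{There is $\mu$ with $\|h\mu-\mu\|_1\leq8K/N(h)$ for all $h\in H$.}
Fix a positive integer $M$, and put $w(h):=1/\min\{M,N(h)\}$. Thus $w(h^{-1})=w(h)$, and $w=1$ outside $A$. Define
\[
\rho(g):=\min\Bigl\{\sum_i w(g_i): g=g_1\cdots g_k,\ k\geq0\Bigr\},\qquad m:=\min_{g\notin A}\rho(g)\in(0,1].
\]
The function $\rho$ is symmetric and subadditive, and $\rho\leq w$. Let
\[
f(x):=\max\Bigl\{0,\ 1-\frac1m\min_{a\in A}\rho(xa^{-1})\Bigr\}.
\]
Then $f=1$ on $A$, $f=0$ outside $A^2$, and $|f(hx)-f(x)|\leq w(h)/m$. So the measure $\mu:=f/\sum_xf(x)$ satisfies
\begin{equation}\label{eq:lip}
\|h\mu-\mu\|_1\leq2Kw(h)/m .
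\end{equation}

We claim that $m\geq1/4$. For $h\in A$ and $k=1/w(h)$ we have $h^k\in A^2$, so $\|v(h^k)\|\leq3$. Hence (\ref{eq:power}) and (\ref{eq:lip}) give
\[
\|v(h)\|\leq(3+2K\eta/m)\,w(h).
\]
Assume $m<1$, and take $g=g_1\cdots g_k\notin A$ with $\sum w(g_i)=m$. Every $g_i$ lies in $A$, and by minimality so does every proper initial product. In particular $g\in D(3)\setminus A$. Applying (\ref{eq:defect}) along the product,
\[
1-\eta\leq\|v(g)\|\leq\sum_i\bigl(\|v(g_i)\|+2K\eta\,w(g_i)/m\bigr)\leq3m+4K\eta .
\]
This proves the claim, so $\|h\mu-\mu\|_1\leq8Kw(h)$. Now let $M\to\infty$ along a subsequence on which the measures converge. From here on, $v$ is defined by the limit measure.

\step{3}{Proof of (ii).}
Let $h\in D(1/(3\eta))$. If $N=N(h)$ is finite, then $\|v(h^N)\|\geq1-\eta$, while $\|v(h^N)-Nv(h)\|\leq8K\eta$ by (\ref{eq:power}). So, whether or not $N(h)$ is finite,
\begin{equation}\label{eq:escape}
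1/N(h)\leq2\|v(h)\| .
\end{equation}
Together with (\ref{eq:defect}) and Step 2, this gives (ii).

\step{4}{Proof of (iii).}
Put $b:=aha^{-1}$. For integers $1\leq k\leq N(h)$ we have $h^k\in D(3)$ and $\|\phi(b^k)-\phi(h^k)\|\leq2\eta$. Hence $b^k\in D(4)$ and $\|v(b^k)-v(h^k)\|\leq4\eta$. Applying (ii) along the powers of $b$ and of $h$, we get
\[
\|v(b)-v(h)\|\leq4\eta/k+\kappa\|v(b)\|+\kappa\|v(h)\| .
\]
Take $k=N(h)$, or let $k\to\infty$ if $N(h)=\infty$. By (\ref{eq:escape}), the term $4\eta/k$ can be replaced by $\kappa\|v(h)\|$. It follows that $\|v(b)-v(h)\|\leq4\kappa\|v(h)\|$. Finally, apply (ii) to the product $b=[a,h]\,h$.
\end{proof}

\begin{proposition}\label{prop:nil}
Under the hypotheses of Lemma \ref{lem:linear}, $\langle D(1)\rangle^{(s)}\subset D(1)$ for $s=5^r$.
\end{proposition}

\begin{proof}
The set $W_0:=v^{-1}(0)$ lies in $D(\eta)$ and is closed under products by (ii), so it is a finite subgroup. By (iii) it is normal in $P:=\langle D(2)\rangle$. As long as $D(1)\not\subset W_{j-1}$, choose $g_j\in D(1/\eta)\setminus W_{j-1}$ with $\|v(g_j)\|$ minimal, and put $W_j:=\langle W_{j-1},g_j\rangle$. The process stops at some $W_m\supset D(1)$. The norms $\|v(g_j)\|$ are positive, non-decreasing, and at most $1+\eta$, so $g_j\in D(2)$.

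For $a\in D(2)$, (iii) and minimality give $[a,g_j]\in W_{j-1}$. By induction, every $W_j$ is normal in $P$ and $W_j/W_{j-1}$ is central in $P/W_{j-1}$. Hence $\langle D(1)\rangle^{(m)}\leq W_0$, and it remains to show that $m\leq5^r$.

Let $i<j$, and put $x:=v(g_i)$ and $y:=v(g_j)$. Since $g_jg_i^{-1}\notin W_{j-1}$, we have $\|v(g_jg_i^{-1})\|\geq\|y\|$. Applying (ii) to $g_j=(g_jg_i^{-1})g_i$ gives $\|y-x\|\geq\|y\|-\kappa\|x\|$. Squaring and using $\|x\|\leq\|y\|$, we obtain
\[
\langle x,y\rangle\leq(1/2+\kappa)\|x\|\|y\| .
\]
So the unit vectors $v(g_j)/\|v(g_j)\|$ are more than $1/2$ apart, and there are at most $5^r$ of them.
\end{proof}

Charts arise from the following situation.

\begin{definition}
Let $\cG$ be a subgroup of an internal group $\up H_n$. A \textit{Lie model} of $\cG$ is a morphism $\pi$ of $\cG$ onto a connected Lie group $L$ with the following property. There are finite sets $E_n\subset H_n$ and maps $\psi_n:E_n\to L$ such that $\bE=\up E_n$ lies in $\cG$, contains the preimage of an identity neighborhood, and satisfies $\pi(g)=\lim_\alpha\psi_n(g_n)$ for all $g\in\bE$.
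\end{definition}

\begin{lemma}\label{lem:model}
Let $\pi:\cG\to L$ be a Lie model, and let $0<\eta<1$. For every sufficiently small $\delta>0$ there are maps $\phi_n:D_n\to\R^{\dim L}$, with $D_n\subset H_n$, which are $\eta$-charts for most $n$ and for which $\up D_n(1)$ is a $\delta$-ball.
\end{lemma}

\begin{proof}
Take $\delta$ so small that $\exp$ maps $B_{4\delta/\eta}$ diffeomorphically onto an open set whose preimage lies in $\bE$, and that
\[
\|\log(\exp x\exp y)-x-y\|\leq\eta\delta/2\quad\text{for }x,y\in\overline B_{\delta/\eta}.
\]
This is possible because the left side is $O(\delta^2/\eta^2)$. Put $\Omega:=\exp B_{3\delta/\eta}$, and define
\[
D_n:=\{g: g^{\pm1}\in E_n,\ \psi_n(g^{\pm1})\in\Omega\},\qquad
\phi_n(g):=\frac{\log\psi_n(g)-\log\psi_n(g^{-1})}{2\delta}.
\]
Then $\bD=\up D_n$ contains $\pi^{-1}(\Omega)$, and $\lim_\alpha\phi_n(g_n)=\delta^{-1}\log\pi(g)$ for $g\in\bD$. So $\up D_n(1)$ is a $\delta$-ball. In the limit, \ref{c1} holds with error $\eta/2$, and \ref{c2} holds with error $0$ because $\pi$ is onto. By transfer, both hold with error $\eta$ for most $n$.
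\end{proof}

\begin{corollary}\label{cor:nil}
In Lemma \ref{lem:model}, take $\eta$ and then $\delta$ small, and put $\bN:=\up\langle D_n(1)\rangle$. Then $\cG\leq\bN$, and $\bN^{(s)}\leq\ker\pi$ for $s=5^{\dim L}$. In particular, $L$ is nilpotent.
\end{corollary}

\begin{proof}
The $\delta$-ball $\up D_n(1)$ generates $\cG$, and by Proposition \ref{prop:nil} it contains $\bN^{(s)}$. So $\pi(\bN^{(s)})$ is a subgroup of $L$ inside $\exp\overline B_\delta$. It is trivial because $L$ has no small subgroups.
\end{proof}

\section{The limit is a nilpotent group}\label{sec:i}

Here we prove the first assertion of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:i}
Let almost homogeneous spaces $(X_n,p_n)$ converge to $(X,p)$. Then $X$ is isometric to a connected nilpotent locally compact group with a left invariant metric.
\end{theorem}

Let $G_n\leq\iso(X_n)$ be discrete with $\diam(X_n/G_n)\to0$, and pass to a subsequence as in Theorem \ref{thm:fy}. Let $\cG\leq\up G_n$ be the group of elements represented by bounded sequences. For $g\in\cG$, put $\pi(g):=\lim_\alpha\varphi_n(g_n)\in G$. Then
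\begin{equation}\label{eq:action}
\pi(g)\bigl(\lim\nolimits_\alpha f_n(x_n)\bigr)=\lim\nolimits_\alpha f_n(g_nx_n)
\end{equation}
for bounded $x_n\in X_n$. So $\pi:\cG\to G$ is a surjective morphism, $d(\pi(g)p,p)=\lim_\alpha d(g_np_n,p_n)$, and $G$ is transitive on $X$.

\begin{lemma}\label{lem:quot}
Let $O\leq G$ be open, and let $K\triangleleft O$ be compact with $O/K$ a connected Lie group. Then $\pi^{-1}(O)\to O/K$ is a Lie model.
\end{lemma}

\begin{proof}
Take $R>\max_{k\in K}d(kp,p)$. The sets $E_n:=\{g\in G_n: d(gp_n,p_n)\leq R,\ \varphi_n(g)\in O\}$ are finite, because $G_n$ is discrete. Since $O$ is both open and closed,
\[
\pi^{-1}\{g\in O: d(gp,p)<R\}\subset\bE\subset\pi^{-1}(O).
\]
The set in braces is an open neighborhood of the compact group $K$, so it contains the preimage of an identity neighborhood of $O/K$. Let $\psi_n$ be $\varphi_n$ followed by the projection to $O/K$.
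\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:i}]
We show that $X$ can be identified with $G^0$.

\step{1}{$G^0$ is transitive on $X$.}
The orbit map $G\to X$, $g\mapsto gp$, is proper and onto. It therefore identifies $X$ with the quotient of $G$ by the stabilizer $G_p$, and so it is open. Thus the orbits of an open subgroup $O$ are open, and $O$ is transitive because $X$ is connected (cf.\ \cite{BerBus}). For $x\in X$, the non-empty compact sets $\{g\in O:gp=x\}$ have the finite intersection property as $O$ varies. A point of their intersection lies in $G^0$.

\step{2}{Compact subgroups of $G^0$ are central, and $G^0$ is nilpotent.}
Given an identity neighborhood $U\subset G$, take $O$ and $K$ from Theorem \ref{thm:gy}. Then $G^0\leq O$, and $O/K$ is nilpotent by Lemma \ref{lem:quot} and Corollary \ref{cor:nil}. If $F\leq G^0$ is compact, Lemma \ref{lem:lie}(i) applied in $O/K$ gives $[G^0,F]\subset K\subset U$. As $U$ is arbitrary, $F$ is central in $G^0$. In particular $G^0\cap K$ is central in $G^0$, and the quotient by it embeds in $O/K$. So $G^0$ is nilpotent.

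\step{3}{The orbit map $G^0\to X$ is a homeomorphism.}
The stabilizer of $p$ in $G^0$ is compact, hence central. By Step 1 it fixes every point, so it is trivial. The orbit map is then a proper continuous bijection, and it pulls the metric of $X$ back to a left invariant metric on $G^0$.
\end{proof}

\section{Semi-locally-simply-connected limits}\label{sec:ii}

We now identify $X$ with $G^0$ and $p$ with $e$, and prove the second assertion.

\begin{theorem}\label{thm:ii}
If $X$ is semi-locally-simply-connected, then it is a Lie group and its metric is sub-Finsler.
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ such that every loop in $B(e,2\varepsilon)$ is contractible in $X$. Since $X$ is connected, Theorem \ref{thm:gy} gives arbitrarily small compact normal subgroups of $X$ with Lie quotient. Fix one such subgroup $K\subset B(e,\varepsilon)$, and let $K'$ be any other.

Put $L:=X/K'$. Open balls in a geodesic space are path connected and locally path connected. So the projection $B(e,2\varepsilon)\to L$ has a continuous lift $\sigma:B(e,2\varepsilon)\to\tilde L$ with $\sigma(e)=e$. For $k\in K$, the maps $x\mapsto\sigma(kx)$ and $x\mapsto\sigma(k)\sigma(x)$ lift the same map on $B(e,\varepsilon)$ and agree at $e$. Hence they coincide, and $\sigma|_K$ is a continuous morphism. It is trivial by Lemma \ref{lem:lie}(ii), which means that $K\leq K'$.

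As $K'$ can be taken arbitrarily small, $K$ is trivial and $X$ is a Lie group. Theorem \ref{thm:ber} completes the proof.
\end{proof}

\section{The Hirsch length of a chart}\label{sec:hirsch}

The last two sections prove the remaining assertion of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:iii}
If $X$ is semi-locally-simply-connected, then for all large $n$ the group $\pi_1(X)$ embeds in a quotient of $\pi_1(X_n)$.
\end{theorem}

The tool is a statement about charts alone. To prove it we zoom in until the chart stops looking dense. The group $\Gamma$ does not change on the way, and at the last scale it splits off copies of $\Z$.

\begin{theorem}\label{thm:hirsch}
If $\eta$ is small enough in terms of $r$, then for every $\eta$-chart of dimension $r$ the group $\Gamma(D(1))$ has Hirsch length $r$.
\end{theorem}

\begin{proof}
We use induction on $r$. If $r=0$, then $D(1)=D$ is a finite subgroup and $\Gamma(D)=D$.

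Let $r\geq1$, and suppose that there are counterexamples $\phi_n:D_n\to\R^r$, with $D_n\subset H_n$ and $\eta_n\to0$. We may assume that Lemma \ref{lem:linear} applies to all of them. It gives maps $v_n$ on $D_n^*:=D_n(1/\eta_n)$, with constants $\kappa_n\to0$. For integers $j\geq0$, put
\[
A_{n,j}:=\{g\in D_n^*:\|v_n(g)\|\leq2^{-j}\}.
\]
Call $j$ \textit{dense} for $n$ if every point of $\overline B_1$ is within $1/10$ of $2^jv_n(D_n^*)$. By \ref{c2}, $j=0$ is dense. Since $D_n^*$ is finite, large $j$ are not. Let $J_n$ be the largest integer such that $0,1,\ldots,J_n$ are all dense for $n$.

For a sequence $j=(j_n)$ with $0\leq j_n\leq J_n$, let $\cH_j$ be the set of $g\in\up D_n^*$ for which
\[
\pi_j(g):=\lim\nolimits_\alpha2^{j_n}v_n(g_n)
\]
exists in $\R^r$. By Lemma \ref{lem:linear}(i) and (ii), $\cH_j$ is a subgroup of $\up H_n$ and $\pi_j$ is a morphism. Its image is the set of $x$ with $\lim_\alpha d(x,2^{j_n}v_n(D_n^*))=0$. So the image is closed, and by Lemma \ref{lem:dense} it is $1/10$-dense in $\R^r$.

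\step{1}{$\up\Gamma(D_n(1))$ is isomorphic to an envelope of $\cH_J$, where $J=(J_n)$.}
The sets $\up A_{n,j_n}$ and $\up A_{n,j_n+1}$ are a $1$-ball and a $1/2$-ball for $\pi_j$. By Corollary \ref{cor:balls}(ii), both present $\cH_j$. Lemma \ref{lem:env}(i) then gives
\[
\Gamma(A_{n,j_n})\cong\Gamma(A_{n,j_n+1})\quad\text{for most }n.
\]
The sequence $j$ was arbitrary, so by transfer, for most $n$ all the groups $\Gamma(A_{n,0}),\ldots,\Gamma(A_{n,J_n})$ are isomorphic. Also $\up D_n(1)$ is a $1$-ball for $\pi_0$, so in the same way $\Gamma(D_n(1))\cong\Gamma(A_{n,0})$. Thus $\Gamma(D_n(1))\cong\Gamma(A_{n,J_n})$ for most $n$, and $\up\Gamma(A_{n,J_n})$ is an envelope of $\cH_J$.

\step{2}{$\cH_J$ has an envelope $\up Q_n$ with $\hl(Q_n)=r$ for most $n$.}
Let $C:=\pi_J(\cH_J)$. If $C$ were all of $\R^r$, then by transfer $J_n+1$ would be dense for most $n$. So $C$ is a proper closed cocompact subgroup of $\R^r$, and
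\[
C=V\oplus\Z c_1\oplus\cdots\oplus\Z c_b,
\]
where $V$ is a linear subspace, $b\geq1$, and $\dim V+b=r$. For $0\leq i\leq b$, put $\cG_i:=\pi_J^{-1}(V\oplus\Z c_1\oplus\cdots\oplus\Z c_i)$.

The morphism $\pi_J:\cG_0\to V$ is a Lie model. Indeed, choose $0<\varepsilon<d(0,C\setminus V)$, let $E_n:=\{g\in D_n^*:\|2^{J_n}v_n(g)\|\leq\varepsilon\}$, and let $\psi_n$ be $2^{J_n}v_n$ followed by the orthogonal projection to $V$. Since $\dim V<r$, Lemma \ref{lem:model} and the induction hypothesis give a ball $\up A_n'$ in $\cG_0$ with $\hl(\Gamma(A_n'))=\dim V$ for most $n$. This ball presents $\cG_0$ by Corollary \ref{cor:balls}(i). So $\up\Gamma(A_n')$ is an envelope of $\cG_0$.

If $\pi_J(u_i)=c_i$, then $u_i$ has infinite order and $\cG_i=\cG_{i-1}\rtimes\langle u_i\rangle$. Applying Lemma \ref{lem:env}(ii) $b$ times, we get an envelope $\up Q_n$ of $\cG_b=\cH_J$ with $\hl(Q_n)=\dim V+b=r$ for most $n$.

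\medskip
By uniqueness of envelopes, $Q_n\cong\Gamma(A_{n,J_n})\cong\Gamma(D_n(1))$ for most $n$. This contradicts the choice of the charts.
\end{proof}

\section{Fundamental groups}\label{sec:pi1}

Suppose that Theorem \ref{thm:iii} fails. Pass to a subsequence on which its conclusion fails for every $n$, and carry out the construction of Section \ref{sec:i} for this subsequence. By Theorem \ref{thm:ii}, $L:=G^0\cong X$ is a connected nilpotent Lie group. Let $r:=\dim L$, let $\mathfrak l$ be its Lie algebra, and let $\ell$ and $T$ be as in Lemma \ref{lem:lie}(ii).

Since $L$ is transitive, an element of $G_p$ that commutes with $L$ is trivial. So $\Ad:G_p\to\GL(\mathfrak l)$ is injective and continuous, and $G_p$ is a compact Lie group. Its identity component lies in $G_p\cap L=\{e\}$, so $G_p$ is finite. Thus $G=LG_p$ is a Lie group, and $L$ is open in it.

Put $\cL:=\pi^{-1}(L)$. By Lemma \ref{lem:quot}, both $\cL\to L$ and $\cL\to L/T$ are Lie models. Apply Lemma \ref{lem:model} to each of them, with $\eta$ and $\delta$ small enough for Corollary \ref{cor:nil} and Theorem \ref{thm:hirsch}. We obtain symmetric sets $A_n,A_n'\subset G_n$ such that $\bA$ is a $\delta$-ball for the first model, $\bA'$ is a $\delta$-ball for the second, and
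\begin{equation}\label{eq:lengths}
\hl(\Gamma(A_n))=r,\qquad\hl(\Gamma(A_n'))=r-\ell\qquad\text{for most }n.
\end{equation}
Let $N_n:=\langle A_n\rangle\leq G_n$, and let $K_n$ be the kernel of $\Gamma(A_n)\to N_n$. We write $\iota:\Gamma(\bA)\to\up\Gamma(A_n)$ for the morphism $[a]\mapsto([a_n])$.

\begin{proposition}\label{prop:quotient}
For most $n$, $K_n$ is a quotient of $\pi_1(X_n)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:nil}, $G':=\pi(\cG\cap\bN)$ is a nilpotent subgroup of $G$ containing $L$. By Lemma \ref{lem:lie}(i), its finite subgroup $G'\cap G_p$ commutes with $L$, and is therefore trivial. Hence $G'=L$, and so $\cG\cap\bN=\cL$.

Choose $\varepsilon>0$ so that the closed ball of radius $2\varepsilon$ about $e$ in $X=L$ lies in $\exp B_\delta$. We apply Lemma \ref{lem:macbeath} to the action of $N_n$ on $X_n$, with $U=B(p_n,\varepsilon)$. The corresponding set is
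\[
S_n=\{g\in N_n: d(gp_n,p_n)<2\varepsilon\}.
\]

Since $\pi(\cL)$ is transitive on $X$, (\ref{eq:action}) and transfer show that for most $n$ every point of $U$ is within $\varepsilon/2$ of $N_np_n$. By Lemma \ref{lem:dense}, $N_nU=X_n$. Next, $\bS\subset\cG\cap\bN=\cL$, so $\bS\subset\bA$ by the choice of $\varepsilon$. Finally, $\bS$ contains the preimage of an identity neighborhood of $L$, so it generates $\Gamma(\bA)$ by Corollary \ref{cor:balls}(i). Applying $\iota$ and transfer, we see that for most $n$ the set $S_n$ lies in $A_n$ and generates $\Gamma(A_n)$. All the hypotheses of Lemma \ref{lem:macbeath} hold.
\end{proof}

\begin{proposition}\label{prop:contains}
For most $n$, $K_n$ contains a subgroup isomorphic to $\Z^\ell$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:balls}(i), $\cL=\Gamma(\bA)/Z$, where $Z$ is a quotient of $\pi_1(L)\cong\Z^\ell$. Choose generators $z_1,\ldots,z_\ell$ of $Z$, write $\iota(z_i)=(z_{i,n})$, and put
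\[
\Lambda_n:=\langle z_{1,n},\ldots,z_{\ell,n}\rangle\leq\Gamma(A_n).
\]
For most $n$, this group is abelian and lies in $K_n$. For every $a\in\bA$ we have $\iota([a]z_i[a]^{-1})\in\iota(Z)\subset\up\Lambda_n$. So by transfer, $\Lambda_n$ is normal in $\Gamma(A_n)$ for most $n$. Hence $\iota$ induces a morphism
\[
\theta:\cL\to\up\bigl(\Gamma(A_n)/\Lambda_n\bigr),
\]
which is tame because it is internal on $\bA$.

Since $L/T$ is simply connected, $\bA'$ presents $\cL$ by Corollary \ref{cor:balls}(i). By Lemma \ref{lem:env}(i), $\theta$ factors through morphisms
\[
\Gamma(A_n')\to\Gamma(A_n)/\Lambda_n .
\]
The ultraproduct of their images contains $\theta(\bA)$, so by transfer they are onto for most $n$. Now (\ref{eq:lengths}) gives
\[
\hl(\Lambda_n)=r-\hl\bigl(\Gamma(A_n)/\Lambda_n\bigr)\geq r-(r-\ell)=\ell .
\]
An abelian group with $\ell$ generators and Hirsch length at least $\ell$ is isomorphic to $\Z^\ell$.
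\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iii}]
By Propositions \ref{prop:quotient} and \ref{prop:contains}, for most $n$ the group $K_n$ is a quotient of $\pi_1(X_n)$ that contains a copy of $\Z^\ell\cong\pi_1(X)$. This contradicts the choice of the subsequence.
\end{proof}

Theorems \ref{thm:i}, \ref{thm:ii}, and \ref{thm:iii} together give Theorem \ref{thm:main}.

\end{document}
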